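\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CN}{\mathbb C^N}
\newcommand{\R}{\mathbb R}
\newcommand{\pB}{\partial B}
\newcommand{\oB}{\overline B}
\newcommand{\pO}{\partial\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\subjclass[2020]{32E20, 32E30, 46J10, 46J15}
\title[Polynomially convex subsets of the three-sphere]
{Polynomially convex subsets of the three-sphere\\ on which approximation fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

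\begin{abstract}
A variant of the Duval--Levenberg construction is introduced in which
varieties are retained and the interior of a convex domain is discarded. It
yields a compact polynomially convex subset $X$ of the unit sphere in $\C^2$
with $P(X)\neq C(X)$. This settles the one dimension not covered by Izzo's
examples of 1996. The set can be taken to have topological dimension one and
Hausdorff dimension two, and both values are minimal. In particular, the
Hartogs--Rosenthal theorem does not extend to rationally convex subsets of the
sphere, which answers a question of Anderson, Izzo, and Wermer. It is also
shown that every real hypersurface of class $C^2$ in $\CN$, $N\geq2$, contains
a polynomially convex set on which polynomial approximation fails, and that
the unit sphere in $\C^4$ contains a smooth three-sphere of this kind.
\end{abstract}

\maketitle

\section{Introduction}

According to the peak point conjecture, a uniform algebra on a compact
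metrizable space $X$ should be all of $C(X)$ if $X$ is its maximal ideal space
and every point of $X$ is a peak point. Brian Cole \cite{Cole} refuted the
conjecture in 1968. Richard Basener \cite{Basener} then found a very concrete
counterexample, a rationally convex subset $X$ of the unit sphere $\pB$ in
$\C^2$ such that $R(X)\neq C(X)$. (For subsets of a sphere the peak point
hypothesis holds automatically.) Basener's set is a union of circles bounding
analytic discs, so it does not decide whether $P(X)=C(X)$ for every
\emph{polynomially} convex subset $X$ of the unit sphere in $\CN$. That equality
holds when $X$ is a smooth surface, by a theorem of John Anderson and Alexander
Izzo \cite{AI}, and when $X$ is a real-analytic variety, by a theorem of
Anderson, Izzo, and John Wermer \cite{AIWvar}. However, Izzo \cite{Izzo96}
showed in 1996 that it can fail when $N\geq3$. For $N=1$ it always holds, by
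Lavrentiev's theorem.

To our knowledge the case $N=2$ has remained open. Cole, Swarup Ghosh, and Izzo
\cite[Theorem~1.2]{CGI} did obtain a polynomially convex counterexample to the
peak point conjecture in $\C^2$, but their set comes from an abstract root
extension, and the method does not place it in the sphere. We settle the
remaining case.

\begin{theorem}\label{main}
The unit sphere in $\C^2$ contains a compact polynomially convex set $X$ such
that $P(X)\neq C(X)$.
\end{theorem}

In fact, approximation on a polynomially convex subset can be almost as poor as
it is on the whole sphere. For a compact set $E\subset\CN$ and a function $\vp$
continuous on $E$, put
$$d(\vp,E)=\inf\{\|\vp-q\|_E: q\ \text{a polynomial}\}.$$
We call a convex domain \emph{strictly convex} if its boundary contains no line
segment. No smoothness is required.

\begin{theorem}\label{distance}
Let $\Omega$ be a bounded strictly convex domain in $\CN$, $N\geq2$. Let
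$\vp_1,\ldots,\vp_m\in C(\pO)$, and suppose $0\leq c_i<d(\vp_i,\pO)$ for each
$i$. Then there is a compact polynomially convex set $X\subset\pO$ such that
$d(\vp_i,X)\geq c_i$ for each $i$.
\end{theorem}

Integration over the circle $\pB\cap\{z_2=0\}$ shows that
$d(\overline z_1,\pB)=1$, so Theorem~\ref{distance} contains
Theorem~\ref{main}.

A second problem arising from Basener's example concerns size. The
Hartogs--Rosenthal theorem says that $R(X)=C(X)$ for every compact plane set of
area zero. Basener's set has positive three-dimensional measure, and Anderson,
Izzo, and Wermer \cite{AIWsphere} raised the question of whether $R(X)=C(X)$
for every rationally convex set $X\subset\pB\subset\C^2$ of three-dimensional
measure zero. They, and later Wermer \cite{Wermer}, obtained this conclusion
under additional hypotheses. The next result gives a negative answer. By a
\emph{gauge} we mean a continuous increasing function $h$ on $[0,\infty)$ with
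$h(0)=0$. The associated Hausdorff measure is written $\cH^h$, or $\cH^s$ when
$h(r)=r^s$.

\begin{theorem}\label{small}
Let $0<c<1$, and let $h$ be a gauge such that $h(r)/r^2\to0$ as $r\to0$. Then
the unit sphere in $\C^2$ contains a compact polynomially convex set $X$ such
that
\begin{itemize}
\item[(i)] $d(\overline z_1,X)\geq c$,
\item[(ii)] $\cH^h(X)=0$,
\item[(iii)] $X$ has topological dimension one,
\item[(iv)] the invertible elements are dense in $P(X)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{HR}
The unit sphere in $\C^2$ contains a compact rationally convex set $X$ of
Hausdorff dimension two, and hence of three-dimensional measure zero, such that
$R(X)\neq C(X)$.
\end{corollary}

These results are sharp. If $\cH^2(X)=0$, then the Hartogs--Rosenthal theorem,
applied to the coordinate projections of $X$, puts each $\overline z_j$ in
$R(X)$, so that $R(X)=C(X)$. If $X$ is polynomially convex and has topological
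dimension zero, then $P(X)=C(X)$ by the Shilov idempotent theorem.

The construction can be localized, and it then applies to arbitrary smooth
hypersurfaces.

\begin{theorem}\label{hypersurface}
Every nonempty real hypersurface of class $C^2$ in $\CN$, $N\geq2$, contains a
compact polynomially convex set $X$ such that $P(X)\neq C(X)$.
\end{theorem}

Among the examples in \cite{Izzo96} is a smooth solid torus in the unit sphere
of $\C^5$. Theorem~\ref{main} lets us lower the ambient dimension and dispense
with the boundary.

\begin{theorem}\label{smooth}
The unit sphere in $\C^4$ contains a $C^\infty$ submanifold $M$, diffeomorphic
to the three-sphere, such that $M$ is polynomially convex and $P(M)\neq C(M)$.
\end{theorem}

For closed smooth manifolds in a sphere, neither dimension can be reduced. The
manifold must have dimension at least three by \cite{AI}, and a closed manifold
of dimension at least $N$ in $\CN$ is never polynomially convex
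\cite[Section~2.3]{Stout}.

We also record a consequence for spherical isometries.

\begin{corollary}\label{operators}
There are commuting Hilbert space operators $T_1$ and $T_2$, not both normal,
such that $T_1^*T_1+T_2^*T_2=I$ and the Taylor spectrum of $(T_1,T_2)$ lies in
the unit sphere.
\end{corollary}

Our starting point is the construction of hulls without analytic discs due to
Julien Duval and Norman Levenberg \cite{DL}, in the general form given to it by
Izzo \cite[Section~5]{IzzoSpaces}. There one intersects a decreasing sequence
of sets defined by inequalities $\Re p_n\leq0$. The polynomials $p_n$ are chosen
so as to retain a fixed polynomially convex set in the hull and to discard a
sequence of varieties. We exchange the two roles. The sets discarded are
polynomially convex sets that exhaust the domain, and what is retained at each
stage is a variety that obstructs approximation.

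No one variety can be retained forever, and the main task is to replace it by
another that lies closer to the boundary and still obstructs approximation
(Theorem~\ref{hyperplanes}). The new variety is a finite union of hyperplanes,
each meeting the domain in a very small set. If polynomials approximated well
on all such unions, a limit of them would be separately holomorphic, and hence
holomorphic, near the part of the boundary not yet discarded. By Hartogs'
phenomenon the limit would extend to the old variety, and this is impossible.
The extension result needed is a special case of theorems of Lee Stout
\cite{Stout81} and Guido Lupacciolu \cite{Lupacciolu}. Families of complex
lines meeting the sphere in small circles were used for a different purpose by
Burglind J\"oricke \cite{Joricke}.

Two natural questions are left unanswered by our arguments.

\begin{question}
Can the set in Theorem~\ref{main} have finite two-dimensional Hausdorff
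measure?
\end{question}

\begin{question}
Does Theorem~\ref{hypersurface} remain true for topological hypersurfaces?
\end{question}

Section~\ref{prelim} fixes notation and collects standard facts.
Section~\ref{lemmas} contains the extension lemmas, and Section~\ref{unions}
treats approximation on unions of hyperplanes. The variant of the
Duval--Levenberg construction is carried out in Section~\ref{construction},
which completes the proofs of Theorems~\ref{main} and~\ref{distance}. The sets
of small dimension are constructed in Section~\ref{smallsets}, and the remaining
results are deduced in Section~\ref{applications}.

\section{Preliminaries}\label{prelim}

Polynomials are always holomorphic, and hyperplanes are complex affine
hyperplanes. The open unit ball is denoted by $B$. For a compact set
$X\subset\CN$, we write $\|f\|_X$ for the supremum of $|f|$ on $X$, taken to be
$0$ if $X$ is empty. The algebras $P(X)$ and $R(X)$ are the closures in $C(X)$
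of the polynomials and of the quotients of polynomials whose denominators have
no zeros on $X$, respectively.

The \emph{polynomial hull} $\widehat X$ consists of the points $z$ with
$|q(z)|\leq\|q\|_X$ for every polynomial $q$. It is the maximal ideal space of
$P(X)$. The set $X$ is \emph{polynomially convex} if $\widehat X=X$, and
\emph{rationally convex} if each point outside $X$ is a zero of a polynomial
having no zeros on $X$. By the Oka--Weil theorem, if $X$ is polynomially convex,
then every function holomorphic near $X$ restricts to an element of $P(X)$. A
polynomially convex set $X$ is rationally convex and satisfies $R(X)=P(X)$.

From now through Section~\ref{construction}, $N\geq2$ and $\Omega$ is a bounded
strictly convex domain in $\CN$. After a translation we assume $0\in\Omega$, so
that $t\oO\subset\Omega$ for $0\leq t<1$. For each $x\in\pO$ there is a complex
affine function $\ell_x$ such that
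\begin{equation}\label{support}
\ell_x(x)=0\quad\text{and}\quad\Re\ell_x<0\ \text{on}\ \oO\setminus\{x\}.
\end{equation}
The polynomial hull of a compact set lies in its convex hull. Hence for every
compact set $L\subset\oO$,
\begin{equation}\label{trace}
\widehat L\subset\oO\quad\text{and}\quad\widehat L\cap\pO=L\cap\pO.
\end{equation}

If $p$ is a polynomial and $Q\subset\C$ is a compact set with connected
complement, then $\oO\cap p^{-1}(Q)$ is polynomially convex, as one sees by
composing $p$ with polynomials in one variable. In particular,
$\oO\cap\{\Re p\leq a\}$ is polynomially convex for every real number $a$.

\section{Some extension lemmas}\label{lemmas}

Throughout this section $p$ is a nonconstant polynomial on $\CN$, and
$$G=\{z\in\CN:\Re p(z)<0\},\qquad W=G\cap\pO.$$
The extension properties established here are known in much greater generality
\cite{Stout81,Lupacciolu}. We include proofs because the case we need is
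elementary and requires no smoothness of $\pO$.

\begin{lemma}\label{hartogs}
Every function $g$ holomorphic on $G\setminus\oO$ extends holomorphically
to~$G$.
\end{lemma}

\begin{proof}
After a linear change of coordinates we can write points of $\CN$ as
$(\zeta,w)$ with $\zeta\in\C$ and $w\in\C^{N-1}$, and assume that $p$ is monic
of degree $k\geq1$ in $\zeta$. Choose $R$ so that $|p|<R$ and $|w_1|<R$ on
$\oO$. Let $\Pi=\{t\in\C:\Re t<0\}$, and let
$$D=\{(t,w)\in\Pi\times\C^{N-1}:|t|>R\ \text{or}\ |w_1|>R\}.$$
If $(t,w)\in D$, then $(s,w)\in G\setminus\oO$ for every root $s$ of the equation
$p(s,w)=t$. Let $\Gamma$ consist of small positively oriented circles about the
distinct roots, and for $\zeta\in\C$ put
$$r(\zeta,t,w)=\frac1{2\pi i}\int_\Gamma\frac{g(s,w)}{p(s,w)-t}\cdot
\frac{p(s,w)-p(\zeta,w)}{s-\zeta}\,ds.$$
The second factor of the integrand is a polynomial, of degree $k-1$ in $\zeta$,
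and the same contour serves for all nearby $(t,w)$. Thus
$r=\sum_{j<k}a_j(t,w)\zeta^j$ with each $a_j$ holomorphic on $D$. When
$t=p(\zeta,w)$ the integrand reduces to $g(s,w)/(s-\zeta)$, so
\begin{equation}\label{remainder}
g(\zeta,w)=\sum_{j<k}a_j\bigl(p(\zeta,w),w\bigr)\zeta^j
\qquad\text{on}\ G\cap\{|p|>R\}.
\end{equation}

Expand $a_j$ in a Laurent series in $w_1$ on $\{|w_1|>R\}$. The coefficients of
the negative powers are holomorphic on the connected set $\Pi\times\C^{N-2}$.
They vanish for $|t|>R$, since $a_j$ is then entire in $w_1$, and so they
vanish identically. The series therefore extends $a_j$ holomorphically to
$\Pi\times\C^{N-1}$. The right side of (\ref{remainder}) now defines a
holomorphic function on $G$ that agrees with $g$ where $|p|>R$.

It remains to check that every component of $G\setminus\oO$ meets $\{|p|>R\}$.
Let $z\in G\setminus\oO$. Since $\oO$ is compact and convex and $N\geq2$, the
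complex lines through $z$ that miss $\oO$ have a nonempty open set of
directions. Hence $p$ is nonconstant on one such line $\Lambda$. Being proper
and open, $p|\Lambda$ maps each component of $\Lambda\cap p^{-1}(\Pi)$ onto
$\Pi$. So $|p|$ is unbounded on the component of $\Lambda\cap G$ that
contains~$z$.
\end{proof}

\begin{lemma}\label{collar}
Let $\vp\in C(\oO)$ and $c\geq0$. Suppose there are an open set $U\subset\CN$
containing $W$ and a holomorphic function $F$ on $U\cap\Omega$ such that
$|F-\vp|\leq c$ on $U\cap\Omega$. Then $d(\vp,E)\leq c$ for every compact set
$E\subset W$.
\end{lemma}

\begin{proof}
We may assume $U\subset G$. The pseudoconvex open set $G$ is covered by the open
sets $G_1=G\cap\Omega$ and $G_2=(G\setminus\oO)\cup U$, whose intersection is
$U\cap\Omega$. The additive Cousin problem is solvable on $G$
\cite[Theorem~5.5.1]{Hormander}, so $F=F_1-F_2$ with $F_j$ holomorphic on $G_j$.
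By Lemma~\ref{hartogs}, some holomorphic function $\widetilde F_2$ on $G$ agrees
with $F_2$ on $G\setminus\oO$.

Let $U'$ be the union of the open balls that are contained in $U$ and centered
on $W$. Each of these balls meets $G\setminus\oO$, so $\widetilde F_2=F_2$ on
$U'$. Thus $\widetilde F=F_1-\widetilde F_2$ is holomorphic on $G\cap\Omega$ and
equals $F$ on $U'\cap\Omega$.

Choose $\delta>0$ so that $E$ lies in the polynomially convex set
$K=\oO\cap\{\Re p\leq-\delta\}$. For $t<1$ close to $1$ we have
$tK\subset G\cap\Omega$ and $tE\subset U'\cap\Omega$. The function
$z\mapsto\widetilde F(tz)$ is then holomorphic near $K$, and by the Oka--Weil
theorem its restriction to $E$ belongs to $P(E)$. Hence
$$d(\vp,E)\leq\max_{z\in E}|F(tz)-\vp(z)|\leq c+\max_{z\in E}|\vp(tz)-\vp(z)|.$$
Now let $t\to1$.
\end{proof}

\section{Approximation on unions of hyperplanes}\label{unions}

The result of this section transfers an obstruction to approximation to a
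variety that avoids a prescribed compact set.

\begin{theorem}\label{hyperplanes}
Let $p$ be a nonconstant polynomial, let $W=\pO\cap\{\Re p<0\}$, and let
$E\subset W$ and $L\subset\oO\setminus W$ be compact. If $\vp\in C(\oO)$ and
$d(\vp,E)>c\geq0$, then there is a finite union $Z$ of hyperplanes such that
$Z\cap L=\emptyset$ and $d(\vp,Z\cap\pO)>c$.
\end{theorem}

Note that $L$ may contain any given compact subset of $\Omega$. The theorem
rests on the following lemma.

\begin{lemma}\label{separate}
Let $L\subset\oO$ be compact, let $\vp\in C(\oO)$, and let $c\geq0$. Suppose that
$d(\vp,Z\cap\pO)\leq c$ for every finite union $Z$ of hyperplanes disjoint from
$L$. Then for every $\ep>0$ there are an open set $U\subset\CN$ containing
$\pO\setminus L$ and a holomorphic function $F$ on $U\cap\Omega$ such that
$|F-\vp|\leq c+\ep$ on $U\cap\Omega$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $|\vp(x)-\vp(y)|\leq\ep/2$ whenever $x,y\in\oO$ and
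$\|x-y\|<\eta$. Call a hyperplane $H$ \emph{small} if $H\cap L=\emptyset$ and
any two points of $H\cap\oO$ are at distance less than $\eta$. For
$a\in\CN\setminus\{0\}$ and $y\in\CN$, write
$$H(a,y)=\{z\in\CN:a\cdot z=a\cdot y\},\qquad\text{where}\ a\cdot z=\sum a_jz_j.$$
Since $L$ and $\oO$ are compact, the pairs $(a,y)$ for which $H(a,y)$ is not
small form a closed subset of $(\CN\setminus\{0\})\times\CN$. Thus smallness is
an open condition, and the union $U$ of all small hyperplanes is open. If
$x\in\pO\setminus L$, then by (\ref{support}) the hyperplane $\{\ell_x=0\}$ meets
$\oO$ only at $x$ and is therefore small. So $U\supset\pO\setminus L$.

For each finite family $\cG$ of small hyperplanes, the hypothesis provides a
polynomial $q_\cG$ such that $|q_\cG-\vp|\leq c+\ep/2$ on $H\cap\pO$ for every
$H\in\cG$. Let $H\in\cG$ and $y\in H\cap\Omega$. Since $H$ has positive
dimension, we can apply the maximum principle on $H\cap\Omega$ to the polynomial
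$q_\cG-\vp(y)$. This gives
\begin{equation}\label{bound}
|q_\cG(y)-\vp(y)|\leq\max_{x\in H\cap\pO}|q_\cG(x)-\vp(y)|\leq c+\ep.
\end{equation}

Direct the families $\cG$ by inclusion. By Tychonoff's theorem, a subnet of
$(q_\cG)$ converges pointwise on $U\cap\Omega$ to a function $F$ with values in
the Riemann sphere. Any given small hyperplane $H$ eventually belongs to $\cG$.
So (\ref{bound}) shows that $F$ is finite and that $|F-\vp|\leq c+\ep$. It also
shows that the subnet is eventually uniformly bounded on $H\cap\Omega$. By
Montel's theorem, $F$ is holomorphic on $H\cap\Omega$ for every small $H$.

Finally, fix $y_0\in U\cap\Omega$. Because smallness is an open condition, there
are a nonempty open set $A\subset\CN\setminus\{0\}$ and an open neighborhood
$V\subset\Omega$ of $y_0$ such that $H(a,y)$ is small for all
$(a,y)\in A\times V$. Choose linearly independent vectors $a^1,\ldots,a^N$ in
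$A$, and use $u_j=a^j\cdot z$ as coordinates. Then $F$ is holomorphic on every
slice of $V$ on which one of the $u_j$ is constant. Since $N\geq2$, it follows
that $F$ is holomorphic on $V$ in each $u_j$ separately. By Hartogs' theorem on
separate analyticity \cite[Theorem~2.2.8]{Hormander}, $F$ is holomorphic on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyperplanes}]
Suppose there is no such $Z$. Since $W\subset\pO\setminus L$,
Lemmas~\ref{separate} and~\ref{collar} give $d(\vp,E)\leq c+\ep$ for every
$\ep>0$, contrary to hypothesis.
\end{proof}

\section{A variant of the construction\\ of Duval and Levenberg}
\label{construction}

We prove the following localized form of Theorem~\ref{distance}.

\begin{theorem}\label{general}
Let $p$ be a nonconstant polynomial, let $W=\pO\cap\{\Re p<0\}$, and let
$E\subset W$ be compact. Let $\vp_1,\ldots,\vp_m\in C(\oO)$, and suppose
$0\leq c_i<d(\vp_i,E)$ for each $i$. Then there is a compact polynomially convex
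set $X\subset W$ such that $d(\vp_i,X)\geq c_i$ for each $i$.
\end{theorem}

To obtain Theorem~\ref{distance}, and with it Theorem~\ref{main}, extend the
$\vp_i$ continuously to $\oO$, and take $E=\pO$ and $p=z_1-R$ with $R$ large.

The two lemmas below adapt the separation step and the limiting step of
\cite[Section~5]{IzzoSpaces}.

\begin{lemma}\label{cut}
Let $L\subset\CN$ be a nonempty compact polynomially convex set, and let $Z$ be
a nonempty finite union of hyperplanes disjoint from $L$. Then there is a
nonconstant polynomial $p$ such that $\Re p>0$ on $L$ and $p=-1/2$ on $Z$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial with zero set $Z$. Since $1/f$ is holomorphic near $L$,
the Oka--Weil theorem gives a polynomial $g$ with $\|fg-1\|_L<1/2$. Take
$p=fg-1/2$.
\end{proof}

For $n\geq1$ put $K_n=\frac n{n+1}\oO$. These compact sets have union $\Omega$.

\begin{lemma}\label{limit}
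Let $p_0,p_1,\ldots$ be polynomials such that for every $n\geq1$,
\begin{equation}\label{nested}
\Re p_n>0\quad\text{on}\quad K_n\cup\bigl(\oO\cap\{\Re p_{n-1}\geq0\}\bigr).
\end{equation}
Set $Y_n=\oO\cap\{\Re p_n\leq0\}$ and $X=\bigcap_{n\geq0}Y_n$. Then $X$ is a
compact polynomially convex subset of $\pO\cap\{\Re p_0<0\}$, and
$d(\vp,X)\geq\inf_nd(\vp,Y_n)$ for every $\vp\in C(\oO)$.
\end{lemma}

\begin{proof}
Each $Y_n$ is compact and polynomially convex, and hence so is $X$. By
(\ref{nested}), $Y_n$ misses $K_n$ and lies in
$\oO\cap\{\Re p_{n-1}<0\}\subset Y_{n-1}$. So $X\subset\pO\cap\{\Re p_0<0\}$. If
$q$ is a polynomial with $\|\vp-q\|_X<b$, then by compactness
$\|\vp-q\|_{Y_n}<b$ for some $n$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We construct nonconstant polynomials $p_n$ satisfying (\ref{nested}), together
with compact sets $E_n\subset\pO\cap\{\Re p_n<0\}$ such that $d(\vp_i,E_n)>c_i$
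for every $i$. Since $E_n\subset Y_n$, Lemma~\ref{limit} will then finish the
proof.

Start with $p_0=p$ and $E_0=E$. Given $p_{n-1}$ and $E_{n-1}$, let $L$ be the
polynomial hull of $K_n\cup(\oO\cap\{\Re p_{n-1}\geq0\})$. By (\ref{trace}), $L$
lies in $\oO$ and misses $\pO\cap\{\Re p_{n-1}<0\}$. For each $i$,
Theorem~\ref{hyperplanes} gives a finite union $Z_i$ of hyperplanes disjoint
from $L$ with $d(\vp_i,Z_i\cap\pO)>c_i$. Let $Z=Z_1\cup\cdots\cup Z_m$, let
$E_n=Z\cap\pO$, and let $p_n$ be the polynomial that Lemma~\ref{cut} provides
for $L$ and $Z$. Then $p_n$ and $E_n$ have the required properties.
\end{proof}

\section{Sets of small dimension in the sphere}\label{smallsets}

In this section $\Omega=B\subset\C^2$, and $\sigma$ is surface measure on $\pB$.
To prove Theorem~\ref{small} we make two additions to each stage of the
preceding construction. Before choosing the hyperplanes we discard a prescribed
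set of area zero, and afterward we discard all of the sphere except a thin
neighborhood of a surface. The first addition requires a sharper form of
Lemma~\ref{collar}.

Let
$\cL=z_2\,\partial/\partial\overline z_1-z_1\,\partial/\partial\overline z_2$
be the tangential Cauchy--Riemann operator on $\pB$. It commutes with the action
of $SU(2)$, and $\int\cL\psi\,d\sigma=0$ for every $\psi\in C^\infty(\pB)$. We use
Lewy's extension theorem in the following form (see
\cite[Theorem~2.6.13]{Hormander}; the local extensions fit together by
uniqueness). If $W'\subset\pB$ is open and $v\in C^\infty(W')$ satisfies
$\cL v=0$, then there is an open set $U'\subset\C^2$ containing $W'$ such that
$v$ has a continuous extension to $W'\cup(U'\cap B)$ that is holomorphic on
$U'\cap B$.

\begin{lemma}\label{removable}
Let $p$ be a nonconstant polynomial, let $W=\pB\cap\{\Re p<0\}$, and let
$T\subset\pB$ be compact with $\cH^2(T)=0$. Let $\vp\in C(\oB)$ and $c\geq0$.
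Suppose there are an open set $U\subset\C^2$ containing $W\setminus T$ and a
holomorphic function $F$ on $U\cap B$ such that $|F-\vp|\leq c$ on $U\cap B$.
Then $d(\vp,E)\leq c$ for every compact set $E\subset W$.
\end{lemma}

\begin{proof}
For $0<t<1$ and $z\in W$, put $u_t(z)=F(tz)$ if $tz\in U$, and $u_t(z)=\vp(tz)$
otherwise. Along some sequence $t\to1$, the functions $u_t$ converge weak-$*$ to
a function $u\in L^\infty(W,\sigma)$, and $|u-\vp|\leq c$ almost everywhere. If
$\psi\in C^\infty_c(W\setminus T)$, then for $t$ near $1$ the function $u_t$
agrees with a holomorphic function near the support of $\psi$. Hence
\begin{equation}\label{CR}
\int u\,\cL\psi\,d\sigma=0.
\end{equation}

We claim that (\ref{CR}) holds for all $\psi\in C_c^\infty(W)$. Given $k\geq1$,
cover $T$ by finitely many open balls centered on $\pB$ whose radii satisfy
$\sum r_j^2<1/k$. Choose smooth functions $0\leq\beta_j\leq1$ such that
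$\beta_j$ equals $1$ on the $j$th ball, vanishes off the concentric ball of
twice the radius, and has gradient bounded by $2/r_j$. Then
$\chi_k=\prod_j(1-\beta_j)$ vanishes near $T$, and for an absolute constant $C$,
$$\int(1-\chi_k)\,d\sigma\leq C\sum r_j^3,\qquad
\int|\cL\chi_k|\,d\sigma\leq C\sum r_j^2.$$
Applying (\ref{CR}) to $\chi_k\psi$ and letting $k\to\infty$ proves the claim.

Let $\ep>0$. Choose $\delta>0$ so that $E\subset W'=\pB\cap\{\Re p<-\delta\}$,
and note that the closure of $W'$ lies in $W$. Let $\kappa\geq0$ be a smooth
function on $SU(2)$ with Haar integral $1$, and set
$$v(z)=\int_{SU(2)}\kappa(g)\,u(gz)\,dg\qquad(z\in W').$$
Under the identification of $\pB$ with $SU(2)$ this is a convolution. If $\kappa$
is supported close enough to the identity, then $v$ is defined and smooth on
$W'$, satisfies $\cL v=0$ by (\ref{CR}), and satisfies $|v-\vp|\leq c+\ep/2$.
Extend $v$ to $U'\cap B$ by Lewy's theorem. After shrinking $U'$, we have
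$|v-\vp|\leq c+\ep$ on $U'\cap B$. Lemma~\ref{collar}, applied to the polynomial
$p+\delta$, gives $d(\vp,E)\leq c+\ep$.
\end{proof}

The second addition is a refinement of Lemma~\ref{cut}.

\begin{lemma}\label{thin}
Let $h$ be as in Theorem~\ref{small}, and let $\ep>0$. Let $L\subset\oB$ be a
nonempty compact polynomially convex set, and let $Z$ be a nonempty finite union
of hyperplanes disjoint from $L$. Then there is a nonconstant polynomial $p$
such that $\Re p>0$ on $L$, $p=-1/2$ on $Z$, and $\pB\cap\{\Re p\leq0\}$ is
covered by sets $O_j$ with $\diam O_j<\ep$ and $\sum h(\diam O_j)<\ep$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cut} there is a nonconstant polynomial $q$ with $\Re q>0$ on $L$
and $q=-1/2$ on $Z$. By the maximum principle, the real-analytic function
$\Im q$ does not vanish identically on $\pB$. Its zero set $\Sigma$ in $\pB$ is
therefore contained in a countable union of smooth surfaces. Since
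$h(r)/r^2\to0$, it follows that $\cH^h(\Sigma)=0$. Cover $\Sigma$ by open sets
$O_j$ with $\diam O_j<\ep$ and $\sum h(\diam O_j)<\ep$. By compactness, the $O_j$
cover $\pB\cap\{|\Im q|<\delta\}$ for some $\delta>0$.

Take $R>\|q\|_{\oB}$, and let
$$Q=\{t\in\C:|t|\leq R\}\setminus\{t\in\C:\Re t<0\ \text{and}\ |\Im t|<\delta\}.$$
The compact set $Q$ has connected complement, so $L'=\oB\cap q^{-1}(Q)$ is
polynomially convex. Moreover, $L'$ contains $L$ and misses $Z$. Let $p$ be the
polynomial that Lemma~\ref{cut} provides for $L'$ and $Z$. Then
$$\pB\cap\{\Re p\leq0\}\subset\pB\setminus L'\subset\pB\cap\{|\Im q|<\delta\},$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $x_1,\ldots,x_4$ be the real coordinates on $\C^2$. Arrange in a single
sequence $T_1,T_2,\ldots$ all sets of the following two kinds:
\begin{itemize}
\item[(a)] $\pB\cap\{x_j=r,\ x_k=s\}$, where $j\neq k$ and $r,s\in\mathbb Q$;
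\item[(b)] $\pB\cap\{q=0\}$, where $q$ is a nonzero polynomial with coefficients
in $\mathbb Q+i\mathbb Q$.
\end{itemize}
Each $T_n$ is compact and has $\cH^2(T_n)=0$. Indeed, a set of the first kind
lies in a circle. For the second kind, the zero set of $q$ is a complex curve
that is smooth off a finite set. On the smooth part the function $\|z\|^2$ is
real-analytic and strictly subharmonic, so its level sets have area zero.

Put $\vp=\overline z_1$. As before, we construct nonconstant polynomials $p_n$
and compact sets $E_n\subset W_n=\pB\cap\{\Re p_n<0\}$ with $d(\vp,E_n)>c$,
starting from $p_0=z_1-2$ and $E_0=\pB$. Given $p_{n-1}$ and $E_{n-1}$, let $L$
be the polynomial hull of
$$T_n\cup K_n\cup\bigl(\oB\cap\{\Re p_{n-1}\geq0\}\bigr).$$
By (\ref{trace}), $\pB\setminus L=W_{n-1}\setminus T_n$. There is a finite union
$Z$ of hyperplanes disjoint from $L$ with $d(\vp,Z\cap\pB)>c$, since otherwise
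Lemmas~\ref{separate} and~\ref{removable} would give $d(\vp,E_{n-1})\leq c$. Set
$E_n=Z\cap\pB$, and let $p_n$ be given by Lemma~\ref{thin} with $\ep=1/n$.

Condition (\ref{nested}) holds, so Lemma~\ref{limit} yields a compact
polynomially convex set $X\subset\pB$ satisfying (i). Since
$X\subset\pB\cap\{\Re p_n\leq0\}$ for every $n$, the covers from
Lemma~\ref{thin} give (ii). Also, $X$ misses every $T_n$, because $\Re p_n>0$ on
$T_n$.

By (a), every point of $X$ has at most one rational coordinate. The set of all
such points of $\R^4$ has topological dimension at most one
\cite[Chapter~III]{HW}, and hence so does $X$. Dimension zero is excluded by (i)
and the Shilov idempotent theorem. This proves (iii). By (b), every nonzero
polynomial with coefficients in $\mathbb Q+i\mathbb Q$ is zero-free on
$X=\widehat X$, and hence is invertible in $P(X)$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{HR}]
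Apply Theorem~\ref{small} with $h(r)=r^2/\log(e+1/r)$. The resulting set $X$ is
rationally convex, $R(X)=P(X)\neq C(X)$, and $\cH^s(X)=0$ for every $s>2$. As
noted in the introduction, $R(X)\neq C(X)$ forces $\cH^2(X)>0$.
\end{proof}

\section{Hypersurfaces, smooth spheres, and operators}\label{applications}

It remains to prove Theorem~\ref{hypersurface}, Theorem~\ref{smooth}, and
Corollary~\ref{operators}, and we take them in that order.

\begin{proof}[Proof of Theorem~\ref{hypersurface}]
Let $S$ be the hypersurface. By intersecting a small piece of $S$ with a
transverse complex affine two-plane, we reduce to the case $N=2$. If the Levi
form of $S$ vanishes identically, then $S$ is foliated by complex curves. After
a linear change of coordinates, $S$ then contains the graph, over a closed disc,
of a function holomorphic near that disc. This graph is polynomially convex, and
$\overline z_1$ is not a uniform limit of polynomials on it.

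Otherwise the Levi form is nonzero at some point $x\in S$. By Narasimhan's lemma
\cite[Section~3.2]{Krantz}, there is a biholomorphic map $\Phi$, defined near a
closed ball $\overline b$ centered at $x$, such that near $x'=\Phi(x)$ the image
of $S$ has a defining function $\rho$ with positive definite real Hessian. Let
$\Omega$ be the intersection of $\{\rho<0\}$ with a small open ball centered at
$x'$. Then $\Omega$ is bounded and strictly convex. Let $\ell=\ell_{x'}$ be as in
(\ref{support}). For small $\delta>0$, the set $W=\pO\cap\{\Re\ell>-\delta\}$
lies in $\Phi(S\cap b)$.

Choose $y\in\Omega$ with $\Re\ell(y)>-\delta$, and let
$E=\pO\cap\{\ell=\ell(y)\}$. Then $E\subset W$ and $y\in\widehat E\setminus E$, so
$P(E)\neq C(E)$. Hence $d(\vp,E)>0$ for some $\vp\in C(\oO)$.
Theorem~\ref{general}, with $p=-\ell-\delta$, gives a compact polynomially convex
set $X'\subset W$ such that $P(X')\neq C(X')$.

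Let $X=\Phi^{-1}(X')\subset S\cap b$, and let $z\in\widehat X$. Then
$z\in\overline b$. For every polynomial $q$, the function $q\circ\Phi$ is a
uniform limit of polynomials on $\overline b$, so
$|q(\Phi(z))|\leq\|q\|_{X'}$. Thus $\Phi(z)\in X'$, and $X$ is polynomially
convex. Finally, the components of $\Phi^{-1}$ belong to $P(X')$ by the
Oka--Weil theorem, so $P(X)=C(X)$ would imply $P(X')=C(X')$.
\end{proof}

For Theorem~\ref{smooth} we adjoin real coordinates that vanish on the set of
Theorem~\ref{main}, a device taken from \cite{ISW} and
\cite[Section~8]{IzzoSpaces}. We use the following standard criterion
\cite[Section~1.2]{Stout}: if a polynomial is real-valued on a compact set $Y$,
and each of its level sets in $Y$ is polynomially convex, then $Y$ is
polynomially convex.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $X\subset\pB\subset\C^2$ be as in Theorem~\ref{main}. For $|a|<1$, let $C_a$
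be the circle $\pB\cap\{z_1=a\}$. We first find a smooth function
$\rho:\pB\to[0,1)$ that has zero set $X$ and is nonconstant on every $C_a$.

Choose a smooth function $\tau\geq0$ on $\pB$ with zero set $X$, and for
$\lambda\in\C^2$ put
$$\tau_\lambda=\tau\exp\Re(\lambda_1z_2+\lambda_2z_2^2).$$
No $C_a$ is contained in $X$, since $X$ is a polynomially convex subset of $\pB$.
So $\tau_\lambda$ is nonconstant on each $C_a$ that meets $X$. Let $A$ be the
open set of those $a$ for which $C_a$ misses $X$. Suppose $a\in A$ and
$\tau_\lambda$ is constant on $C_a$. With $r=(1-|a|^2)^{1/2}$, taking Fourier
coefficients of $\log\tau_\lambda$ gives
$$\lambda_k=-\frac1{\pi r^k}\int_0^{2\pi}e^{-ik\theta}\log\tau(a,re^{i\theta})\,
d\theta\qquad(k=1,2).$$
The right sides define a smooth map from the plane set $A$ into $\C^2$, and its
image has measure zero. Choose $\lambda$ outside this image, and let $\rho$ be a
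small positive multiple of $\tau_\lambda$.

Define $\Psi:\pB\to\C^4$ by
$$\Psi(z)=\Bigl(\sqrt{1-\rho^2}\,z_1,\ \sqrt{1-\rho^2}\,z_2,\
\rho\cos(\Re z_1),\ \rho\sin(\Re z_1)\Bigr).$$
Then $\Psi$ takes values in the unit sphere. It is a smooth embedding, because
$z$ is recovered by normalizing the first two coordinates. Let $M=\Psi(\pB)$.
Since $M$ contains $X\times\{(0,0)\}$, we have $P(M)\neq C(M)$.

The coordinates $w_3$ and $w_4$ of $\C^4$ are real-valued on $M$. By two
applications of the criterion, it suffices to show that each of their common
level sets $Y$ in $M$ is polynomially convex. If both vanish on $Y$, then
$Y=X\times\{(0,0)\}$. Otherwise $\rho$ and $\Re z_1$ are both constant on
$\Psi^{-1}(Y)$. Then $\Re w_1$ is constant on $Y$, so $\Im w_1$ agrees on $Y$ with
a polynomial. Each level set of $\Im w_1$ in $Y$ is either a point or the image,
under an injective complex affine map, of a level set of $\rho$ on some $C_a$.
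The latter is a proper closed subset of a circle in a complex line, and so is
polynomially convex. One more application of the criterion completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{operators}]
Let $X$ be as in Theorem~\ref{main}, and let $\mu$ be a nonzero measure on $X$
that annihilates $P(X)$. The closure $H$ of the polynomials in $L^2(|\mu|)$ is a
proper subspace. Let $T_j$ be multiplication by $z_j$ on $H$. Since
$X\subset\pB$, we have $T_1^*T_1+T_2^*T_2=I$.

For $f\in H$, the function $T_j^*f$ is the orthogonal projection of
$\overline z_jf$ onto $H$. If both operators were normal, then
$\|T_j^*f\|=\|\overline z_jf\|$, and so $\overline z_jH\subset H$ for $j=1,2$. The
Stone--Weierstrass theorem would then give $H=L^2(|\mu|)$, which is false.

Finally, let $\lambda\in\C^2\setminus X$. Since $X$ is the maximal ideal space of
$P(X)$, there are $g_1,g_2\in P(X)$ with
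$(z_1-\lambda_1)g_1+(z_2-\lambda_2)g_2=1$. Multiplication by $g_j$ is a bounded
operator $S_j$ on $H$ that commutes with $T_1$ and $T_2$, and
$\sum(T_j-\lambda_j)S_j=I$. The existence of such operators implies that
$\lambda$ is not in the Taylor spectrum \cite[Lemma~1.1]{Taylor}.
\end{proof}

\end{document}
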